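# Surjectivity Criteria for p-adic Representations: the Parahoric Case

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Vasiu deduced $p$-adic surjectivity from surjectivity mod $p$ for reductive group schemes over Witt rings. We remove the hypothesis of reductivity. The criteria extend to parahoric group schemes, for every $p$ and with arbitrary ramification. Apart from finitely many group schemes over $\mathbb Z_2$, no non-reductive simple factor is an exception. We apply this to abelian varieties, including those with a polarization of degree divisible by $p$.

## §1. Introduction

Let $k$ be a finite field of characteristic $p$, let $W(k)$ be its Witt ring, and let $B(k)=W(k)[1/p]$. Let $G$ be a connected reductive group over $B(k)$. The groups $G^{\rm der}$, $G^{\rm sc}$, $G^{\rm ad}$, $G^{\rm ab}$ have their usual meaning. Let $\tilde G$ be the quotient of $G$ by its maximal central torus, and let $c(G^{\rm der})$ be the order of $\pi_1(G^{\rm der})$.

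A point of the Bruhat–Tits building determines *parahoric* models $\mathcal G,\mathcal G^{\rm sc},\mathcal G^{\rm ad},\tilde{\mathcal G}$ over $W(k)$. They are smooth and affine, with connected fibres. Every reductive group scheme over $W(k)$ is parahoric. Many groups $G$ have no reductive model, but every compact subgroup of $G(B(k))$ has a subgroup of finite index inside some $\mathcal G(W(k))$.

**1.1. The problem.** We say that $\mathcal G$ has *property* (L) if no proper closed subgroup of $\mathcal G(W(k))$ maps onto $\mathcal G(k)$.

For reductive $\mathcal G$ this property was studied by Serre [13], Weigel [18] and Vasiu [15]. If $\mathcal G$ is semisimple and simply connected and $|k|\ge3$, then (L) fails exactly when $|k|\le4$ and $\mathcal G$ has a factor $SL_2$ ([15, 1.3], [16, 2.2.5]).

The main theorem of [16], Theorem 2.4.1, allows a central torus. It gives conditions under which a closed subgroup that surjects onto $\tilde{\mathcal G}(k)$ and onto $\mathcal G^{\rm ab}(W(k))$ also surjects onto $\tilde{\mathcal G}(W(k))$. Later work enlarged the ring of coefficients (see [2] and its references) but kept the identity component reductive. Here we treat all parahoric group schemes.

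**1.2. Abstract theory.** The scheme $\mathcal G^{\rm sc}$ is a product of *simple factors*. Each is a parahoric model of a group $\mathrm{Res}_{F/B(k)}G_1$, with $G_1$ absolutely almost simple and simply connected. We call a simple factor *small* if all of the following hold:

- $F$ has residue field $\mathbb F_2$;
- $[F:\mathbb Q_2]\le2$;
- the relative root system of $G_1$ over the maximal unramified extension of $F$ is $A_1$, $BC_1$, $C_2$ or $BC_2$.

There are only finitely many small factors.

**1.2.1. Theorem.** *Every simple factor that is neither reductive nor small has property* (L). *Thus, if $|k|\ge3$, then $\mathcal G^{\rm sc}$ fails to have* (L) *exactly when $|k|\le4$ and one of its factors is the group scheme $SL_2$.*

Small non-reductive factors can fail (L) in ranks one and two (4.1, 4.2). For no prime $p$ can "parahoric" be weakened to "smooth with connected fibres" (4.3).

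**1.2.2. Theorem.** *Assume that $\mathcal G^{\rm sc}$ has* (L) *and that $\mathcal G^{\rm sc}(k)$ has no quotient of order $p$. Both assumptions hold automatically if $|k|\ge5$. Let $K$ be a closed subgroup of $P=\mathcal G(W(k))$.*

**(a)** *If the image of $K$ in $\mathcal G^{\rm ad}(k)$ contains the image of $\mathcal G^{\rm sc}(k)$, then the inverse image of $K$ in $\mathcal G^{\rm sc}(W(k))$ is normal of index prime to $p$.*

**(b)** *Suppose that $p\nmid c(G^{\rm der})$, or that $G$ splits over a tamely ramified extension and $\pi_1(G^{\rm der})\subset p\,\pi_1(\tilde G)$. If $K$ and $P$ have the same images in $\tilde{\mathcal G}(k)$ and in $G^{\rm ab}(B(k))$, then they have the same image in $\tilde G(B(k))$.*

**(c)** *Suppose that $p\nmid c(G^{\rm der})$. If $K$ and $P$ have the same images in $\mathcal G(k)$ and in $G^{\rm ab}(B(k))$, then $K=P$.*

Part (b) is the parahoric form of [16, 2.4.1]; see 2.5.1 for the comparison.

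Usually a much smaller quotient than $\mathcal G(k)$ suffices, over any local field. In the next statement $I_n$ and $P_n$ are the natural filtrations of an Iwahori subgroup and of a parahoric subgroup $P$ (see 2.1).

**1.2.3. Theorem.** *Let $G$ be absolutely almost simple and simply connected over a non-archimedean local field of any characteristic, whose residue field has $q$ elements. Let $r$ be the rank of $G$ over the maximal unramified extension. Suppose that $q\ge5$, or that $q=4$ and $r\ge2$, or that the affine diagram over that extension has only simple bonds.*

*Then $I_2$ is the Frattini subgroup of the pro-$p$ Iwahori subgroup $I_1$. Hence $I_1$ needs exactly $(r+1)\log_pq$ generators, and no proper closed subgroup of $P$ maps onto $P/P_2$.*

The closest earlier results on generation are due to Riehm [12] for division algebras, Prasad and Raghunathan [11] for commutators in these filtrations, Capdeboscq and Rémy [4] for Kac–Moody groups with $p$ large, and Loisel [10] for quasi-split groups with $p$ odd. See also [8, Appendix B] for split groups.

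The bracket computation 2.3.1, which suffices for $p\ge5$, is in substance classical. Most of our work concerns $p\le3$, where we must handle wild ramification, forms that are not quasi-split, and the fields $\mathbb F_2,\mathbb F_3,\mathbb F_4$.

**1.3. Geometric theory.** In §3 we apply these results to abelian varieties without the reductivity hypothesis [16, 1.1 (b)]. We also obtain an analogue of [16, 4.1] for polarizations of degree divisible by $p$.

## §2. A parahoric p-adic context

**2.1. Notations and conventions.** The facts recalled here and in 2.2.2 are standard; see [3], [7], [11] and [14].

Before 2.5, $F$ is a non-archimedean local field with uniformizer $\pi$, valuation $\omega$ with $\omega(\pi)=1$, and residue field $\mathfrak f$ of order $q$. The group $G$ is absolutely almost simple and simply connected over $F$. Let $\breve F$ be the completed maximal unramified extension, with Frobenius $\sigma$.

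Choose a maximal $\breve F$-split torus $S$ that is defined over $F$ and contains a maximal $F$-split torus. Let $r=\dim S$ and let $T$ be the centralizer of $S$. We view $S(\mathfrak f)$ as a subgroup of $S(F)$ of order prime to $p$.

Let $\Sigma$ be the system of affine roots of $(G_{\breve F},S)$, and let $\Delta$ be the base defined by a $\sigma$-stable alcove. We write $\sigma=1$ if $\sigma$ acts trivially on $\Delta$. We name the type $X^{(s)}$ of $\Sigma$ as in [6], and put $\delta=1/s$. We have $1=\sum_{\alpha\in\Delta}m_\alpha\alpha$, where $m_\alpha/s$ are the labels of [6].

The roots with the same gradient as $\psi$ form the set $\psi+\mathbb Z$ if $\psi$ has maximal length, and $\psi+\mathbb Z\delta$ otherwise. Multipliable gradients occur only in type $A_{2r}^{(2)}$, and there $\sigma=1$.

Each root $\psi$ has a group $U_\psi\subset G(\breve F)$, and $U_\psi/U_{\psi+}$ is a line $\bar{\mathfrak f}e_\psi$. For any base of the system of gradients, $T(\breve F)$ is the product of the tori $L_a^\times$ of the corresponding rank one subgroups. Filtering these by $\omega(t-1)$ gives vector spaces $\mathfrak t_{m\delta}$ for $m\ge1$. We call the $\mathfrak t_{m\delta}$ and the lines of the positive roots *pieces*.

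A non-zero $\sigma$-invariant function $w:\Delta\to\mathbb Z_{\ge0}$ gives a degree to every root and every piece. It defines a Moy–Prasad filtration $\breve G(w)_n$, $n\ge1$, whose quotient $V_n(w)$ is the sum of the pieces of degree $n$. The fixed points $G(w)_n=\breve G(w)_n^\sigma$ have quotients $V_n(w)^\sigma$. Commutators induce bilinear, $\sigma$-equivariant *brackets* $V_i(w)\times V_j(w)\to V_{i+j}(w)$.

For $w=1$ the degree is the height, and we write $\breve I_n$, $I_n$, $V_n$.

Up to conjugacy, a parahoric subgroup $P$ corresponds to a non-empty $\sigma$-stable subset $\Theta\subset\Delta$. Put $N=\sum_{\alpha\in\Theta}m_\alpha$. Let $x$ be the point at which the roots in $\Theta$ equal $1/N$ and the other simple roots vanish. The characteristic function of $\Theta$ defines the filtration $P_n$, in which $\psi$ has degree $N\psi(x)$. Then:

- $I_1$ is a Sylow pro-$p$ subgroup of $P$, and $P_n\subset I_n$;
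- $P_{jN}$ is the kernel of reduction mod $\pi^j$ on the parahoric group scheme;
- the reductive quotient of the special fibre has as roots the $\psi$ with $\psi(x)=0$, its group of points is $P/P_1$, and its Lie algebra is $P_{jN}/P_{jN+1}$;
- the group scheme is reductive if and only if $N=1$.

We denote Frattini subgroups by $\Phi(\cdot)$ and abbreviate $\Phi=\Phi(I_1)$.

**2.2. A review.** The following lemma is a form of results of Gaschütz [5].

**2.2.1. Lemma.** *Let $\Gamma$ be a closed normal pro-$p$ subgroup of a profinite group $P$.*

**(a)** *We have $\Gamma\subset\Phi(P)$ if and only if every continuous cocycle $c:P\to M$, with $M$ a finite simple $\mathbb F_p[P]$-module, vanishes on $\Gamma$.*

**(b)** *Let $Q\supset\Gamma$ be a pro-$p$ subgroup of $P$. If $c(\Gamma)\ne0$, there is a linear form $\ell$ on $M$ such that $\ell\circ c:Q\to\mathbb F_p$ is a homomorphism that is non-zero on $\Gamma$. In particular, $\Gamma\subset\Phi(Q)$ implies $\Gamma\subset\Phi(P)$.*

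**(c)** *If $\Gamma\subset\Phi(P)$ and $P'$ is an open normal subgroup of index prime to $p$, then $\Gamma\subset\Phi(P')$.*

*Proof.* A normal pro-$p$ subgroup acts trivially on $M$, so $c$ restricts on it to a $P$-equivariant homomorphism. Thus $c(\Gamma)$ is $0$ or $M$. In the second case $c^{-1}(0)$ is a proper open supplement to $\Gamma$.

Conversely, let $K$ be a maximal open subgroup not containing $\Gamma$. The primitive permutation group induced on $P/K$ has a non-trivial normal $p$-subgroup, so it is affine. Its translation part gives the required cocycle. This proves (a).

For (b), take any non-zero $Q$-invariant form $\ell$. For (c), use Shapiro's lemma and the fact that a simple $P'$-module induces a semisimple $P$-module. $\square$

By (a) and Clifford's theorem, a product has (L) if and only if each factor has (L).

**2.2.2. Commutator formulas.** Suppose that $\alpha,\gamma\in\Sigma$ have independent gradients. The roots in their rational span form a finite system $\Psi$ of rank two. A commutator of $U_\alpha$ with $U_\gamma$ is a product of elements of the filtration subgroups $U_{i\alpha+j\gamma}$, $i,j\ge1$. Their leading terms obey Chevalley's formulas for $\Psi$, as one sees in the reductive quotient at a point where $\alpha$ and $\gamma$ vanish. In particular:

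- if $\alpha+\gamma$ is a root, then $[e_\alpha,e_\gamma]$ is a unit times $(j+1)e_{\alpha+\gamma}$, where $j$ is maximal with $\gamma-j\alpha\in\Sigma$;
- if $\{\alpha,\gamma\}$ is a base of $\Psi$ with $\gamma$ long, then elements with leading terms $\lambda e_\alpha$ and $\mu e_\gamma$ produce a unit times $\lambda^i\mu e_{i\alpha+\gamma}$ at each root $i\alpha+\gamma$.

In $SL_2$, with the usual elementary and diagonal matrices, we have
$$x(b)y(c)=y(c/t)\,h(t)\,x(b/t),\qquad t=1+bc. \tag{1}$$

In type $A_{2r}^{(2)}$, let $\alpha$ be the short simple root. Its rank one subgroup is $SU_3$ for a ramified quadratic extension $L/F$ and the antidiagonal form. For $u\bar u+v+\bar v=0$, let $x(u,v)$ be the upper unipotent element with first row $(1,u,v)$, and $y(u,v)$ the lower one with first column $(1,u,v)$. Let $h(t)=\mathrm{diag}(t,\bar t/t,1/\bar t)$.

The filtration on the elements $x(u,v)$ is given by $\omega(v)$. Its jumps correspond alternately to short roots, with leading coordinate $u$, and to long roots, whose groups consist of elements $x(0,v)$. If $p$ is odd, then $\omega(u\bar u)=\omega(v)$ at a short jump. If $p=2$, then always $\omega(u\bar u)\ge\omega(v)+\frac12$. Matrix multiplication gives
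$$\begin{aligned}
&[x(u,v),x(u',v')]=x(0,u'\bar u-u\bar u'),\\
&[h(t),x(u,v)]=x\big((t^2/\bar t-1)u,\ (t\bar t-1)v+(t^2/\bar t-1)u\bar u\big),
\end{aligned}\tag{2}$$
$$x(u,v)y(0,z)=y(-\bar uz/t,z/t)\,h(t)\,x(u/t,v/t),\qquad t=1+vz. \tag{3}$$
The diagonal factor of $x(u,v)y(u',v')$ is $h(1+uu'+vv')$.

Let $m\ge1$ be odd. In (3) take $x(u,v)\in U_\alpha^\sigma$ with non-zero leading term, and $y(0,z)\in U_{m\delta-2\alpha}^\sigma$. We obtain
$$y'\,h(t)\,x'\in\Phi, \tag{4}$$
where
$$y'=y(-\bar uz/t,-vz^2/t)\in U_{m\delta-\alpha},$$
$$x'=x(-uvz/t,\,-v^2z/t+u\bar u\bar vz/\bar t)\in U_{m\delta+\alpha}U_{m\delta+2\alpha}.$$
As $z$ varies, $t-1$ takes every leading term of valuation $m\delta$.

**2.3. Generators of $I_1$.** Let $w$ be strictly positive. A $\sigma$-stable subspace $Y\subset V_n(w)$ is *covered* if every element of $Y^\sigma$ is the leading term of an element of $\Phi\cap G(w)_n$.

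Sums of covered subspaces are covered. By bilinearity and Galois descent, the span of the brackets is covered. If $V_n(w)$ is covered for all $n\ge n_0$, then $G(w)_{n_0}\subset\Phi$.

A positive non-simple root $\psi$ is *critical* if $e_\psi$ is not a bracket of elements of two pieces. This notion does not depend on $w$.

**2.3.1. Lemma.**

**(a)** *Let $r\ge2$. Every positive non-simple root is non-simple in some rank two subsystem $\Psi$. A critical root has the form $p\alpha+\gamma$, where $\{\alpha,\gamma\}$ is the positive base of such a $\Psi$, $\alpha$ is the shorter root, and $(\Psi,p)$ is $(B_2,2)$, $(G_2,2)$ or $(G_2,3)$.*

**(b)** *Let $r=1$ and let $p$ be odd. The only possible critical root is $\delta+\alpha$, in type $A_2^{(2)}$ with $p=3$.*

**(c)** *The space $\mathfrak t_{m\delta}$ is spanned by brackets, except possibly in type $A_{2r}^{(2)}$ with $p=2$ and $m$ odd. There it is spanned by brackets and the leading terms of the elements $h(t)$ of (4).*

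*Proof.* For (a) we use a gallery argument familiar from the theory of twin buildings (cf. [1]). Among the alcoves with a wall in $\{\psi=0\}$, choose one, $D$, nearest to the fundamental alcove. It is not the fundamental alcove.

A minimal gallery enters $D$ through a second wall. As $r\ge2$, the two walls meet in a face of codimension two. Let $\Psi$ be the set of roots vanishing on this face. The projection of the fundamental alcove to the star of the face is strictly nearer than $D$, so it has no wall in $\{\psi=0\}$. Hence $\psi$ is not simple in $\Psi$. The last assertion of (a) follows from the structure constants in rank two.

For (b), in type $A_1^{(1)}$ the torus multiplies root coordinates by $t^2$. So every non-simple root is a bracket with the torus.

In type $A_2^{(2)}$, formula (3) and its opposite show that the following sums give non-zero brackets:
$$m\delta-\alpha=((m-1)\delta+\alpha)+(\delta-2\alpha)\qquad(m\ge1),$$
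$$m\delta+\alpha=((m-1)\delta-\alpha)+(\delta+2\alpha)\qquad(m\ge2).$$
Every non-simple long root is a sum of two positive short roots with the same gradient, and their bracket is non-zero by (2). Finally, if $\xi$ is a uniformizer of $L$ with $\bar\xi=-\xi$ and $t=1+\xi$, then $t^2/\bar t\equiv1+3\xi$. So $\delta+\alpha$ is not critical for $p\ne3$.

For (c), formula (1) produces the contribution of each non-multipliable gradient. It also produces that of $SU_3$ for $m$ even. For $p$ odd, the factor $h(1+uu'+vv')$ produces the contribution of $SU_3$ for every $m$. $\square$

For $p=2$ we need the second-order term of a commutator. Modulo brackets this term is canonical, which lets us compute it over $\breve F$.

**2.3.2. Lemma.** *Let $p=2$ and $n\ge3$, and suppose that $\Sigma$ is not of type $A_{2r}^{(2)}$. Then $V_n$ is covered in each of the following cases:*

**(a)** *$q\ge4$, and $n\ge4$ or $r\ge2$;*

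**(b)** *$n=3$, $r=1$, and either $q\ge8$, or $q=4$ and $\sigma\neq1$;*

**(c)** *$n\ge4$, $r\ge3$, and $\Sigma$ has type $C_r^{(1)}$ or $A_{2r-1}^{(2)}$.*

*Proof.* Let $Q$ be the quotient of $V_n$ by the span of the brackets. It is spanned by the critical roots. Let $D\subset Q^\sigma$ be the image of $\Phi\cap I_n$. We must show that $D=Q^\sigma$.

The height of $\delta$ is at least $2$. So the root groups and $T$ give a $\sigma$-equivariant isomorphism $\breve I_{n-1}/\breve I_{n+1}\cong V_{n-1}\oplus V_n$.

For $X\in V_i$ and $Y\in V_{n-1-i}$, write $([X,Y],\Lambda(X,Y))$ for the image in $V_{n-1}\oplus Q$ of a commutator of lifts. Changing a lift changes the degree $n$ component by a bracket. So does conjugating the commutator by an element of $\breve I_1$. Hence $\Lambda$ is well defined, biadditive and $\sigma$-equivariant. For $\sigma$-fixed vectors we get
$$\sum_i[X_i,Y_i]=0\quad\Longrightarrow\quad\sum_i\Lambda(X_i,Y_i)\in D. \tag{5}$$

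First exclude the case $n=3$, $r=1$. Let $\psi$ be critical of height $n$, and choose $\alpha\in\Delta$ with $\langle\psi,\alpha^\vee\rangle>0$. Then $\gamma=\psi-2\alpha$ is a positive root, and $\Lambda(e_\alpha,e_\gamma)$ is a unit times the class of $e_\psi$. For independent gradients this follows from the rank two formulas, since $\psi$ is critical. For equal gradients it follows from (1).

If $n\ge4$, let $E_1=V_1$ and let $E_2$ be the span of the roots of height $n-2$; in case (c) take only the long ones. If $n=3$, let $E_1$ and $E_2$ be the spans of the short and of the long simple roots.

On $E_1\times E_2$ the commutator formulas give $\Lambda(\lambda X,\mu Y)=\lambda^2\mu\Lambda(X,Y)$, and we have just seen that the values span $Q$. Taking $\sigma$-fixed bases, we conclude that $\Lambda(E_1^\sigma,E_2^\sigma)$ generates the additive group $Q^\sigma$.

In case (a), choose $t\in\mathfrak f\setminus\mathbb F_2$. Since $[tX,Y]=[X,tY]$, (5) gives $(t^2-t)\Lambda(X,Y)\in D$. Thus $D=Q^\sigma$.

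In case (c), $Q$ is spanned by long roots. So $\Lambda$ vanishes on pairs of short roots, and also on pairs of long roots that both have height at least $2$. Let $V''\subset V_{n-1}$ be the span of the brackets of these two $\sigma$-stable families.

The short roots form an affine system of type $D_r^{(1)}$, with $D_3=A_3$, whose simple roots have height at most $2$ in $\Sigma$. By the gallery argument applied to this system, $V''$ contains all short roots of height $n-1$.

The space $V''$ also contains the toral part of $V_{n-1}$. Indeed, there are $r\ge3$ pairs $\pm a$ of long gradients and at most two long simple roots. So we may choose a base of gradients whose long member $a$ has neither $a$ nor $-a$ as the gradient of a simple root, and apply (1).

For $X\in E_1^\sigma$ and $Y\in E_2^\sigma$, the bracket $[X,Y]$ has only short and toral components. It therefore lies in $(V'')^\sigma$, and (5) gives $\Lambda(X,Y)\in D$. This proves (c).

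In case (b), use coordinates for the simple roots $\alpha_0,\alpha_1$. Formula (1) gives, for some units $c_0,c_1$,
$$\Lambda(X,Y)=c_0(X_0^2Y_1+Y_0^2X_1)e_{2\alpha_0+\alpha_1}+c_1(X_1^2Y_0+Y_1^2X_0)e_{\alpha_0+2\alpha_1}.$$
Again $(t^2-t)\Lambda(X,Y)\in D$. Since $q\ge4$, both components are non-zero for suitable $\sigma$-fixed $X,Y$.

Now $D$ is an $\mathbb F_2[S(\mathfrak f)]$-module. If $\sigma\ne1$, then $V_3^\sigma\cong\mathbb F_{q^2}$ is simple under the group of norm one elements. If $\sigma=1$, then $V_3^\sigma$ is the sum of two simple modules of opposite weights. They are non-isomorphic for $q\ge8$, since then $-1$ is not a power of $2$ mod $q-1$. In both cases $D=Q^\sigma$. $\square$

We will also use *separation by weights*. For $A\subset S(\mathfrak f)$, the $\mathbb F_p[A]$-module $I_1/\Phi$ is semisimple. Suppose that $z_1z_2\in\Phi$, and that $z_1,z_2$ lie in $A$-stable subgroups whose images in $I_1/\Phi$ have no common simple constituent. Then $z_1,z_2\in\Phi$.

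**2.3.3. Lemma.** *Let $q\ge4$ and $\sigma=1$.*

**(a)** *All toral pieces are covered. If $r\ge2$, all critical roots are covered.*

**(b)** *In type $A_2^{(2)}$ all non-simple positive roots are covered, except possibly $\delta+2\alpha$ when $q=4$.*

*Proof.* The group $S(\mathfrak f)$ centralizes $h(t)$ and has no fixed vector on the graded pieces of the root groups of $SU_3$. So (4) gives $h(t)\in\Phi$. With 2.3.1 (c), this covers the toral pieces.

Let $\psi=p\alpha+\gamma$ be as in 2.3.1 (a). Take $A=\gamma^\vee(\mathfrak f^\times)$ if $p=2$, and $A=(\alpha+\gamma)^\vee(\mathfrak f^\times)$ if $p=3$. Then $A$ centralizes $U_\psi$. On the other root groups occurring in $[U_\alpha,U_\gamma]$ its weights lie in $\{\pm1,2\}$ if $p=2$, and in $\{1,2,3\}$ if $p=3$. These weights are non-trivial, as $q\ge4$ and $q\ge9$ respectively. So the $U_\psi$-factor of every commutator of $\sigma$-fixed elements lies in $\Phi$. These factors cover $\psi$, which proves (a).

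For (b), let first $p=3$. Then $I_5\subset\Phi$ by 2.3.1. Modulo $I_5$, the three factors of (4) with $m=1$ have weights $-1,0,1$. As $q\ge9$, separation gives $x'\in\Phi$. These elements cover $\delta+\alpha$.

Let $p=2$, and put $t=1+b\pi_L$ with $b$ a unit of $F$. Then $\omega(t^2/\bar t-1)=\frac12$. The residue of $(t\bar t-1)/\pi$ is a quadratic polynomial in $b$ without constant term, so we can arrange that $\omega(t\bar t-1)=1$.

By (2) and its opposite, $\Phi$ now contains $U_{\psi+1}^\sigma$ for every positive long root $\psi$, and $U_{\psi+\delta}^\sigma$ for every positive short root $\psi$. This leaves $\delta-\alpha$, which is a bracket by (3), and $\delta+2\alpha$.

If $q\ge8$, separation in (4) with $m=1$ gives $x'\in\Phi$. Removing its factor in $U_{\delta+\alpha}^\sigma$ leaves an element of $U_{\delta+2\alpha}^\sigma$ with leading term $-v^2z$. These elements cover $\delta+2\alpha$. $\square$

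**2.3.4. Proof of 1.2.3.** Under the stated hypotheses, Lemmas 2.3.1 to 2.3.3 cover $V_n$ for all $n\ge2$. Since $I_1/I_2$ is an $\mathfrak f$-vector space of dimension $r+1$, we get $\Phi=I_2$. As $P_2\subset I_2$, Lemma 2.2.1 (b) gives $P_2\subset\Phi(P)$. $\square$

**2.4. Proof of 1.2.1.** Let $F$ have characteristic zero, and put $e=\omega(p)$. The kernel of reduction mod $p$ is $\Gamma=P_{eN}$, and the factor is non-reductive exactly when $eN\ge2$. We must prove that $\Gamma\subset\Phi(P)$. By 1.2.3 we may assume that $q\le3$, or that $q=4$ and $r=1$. We may also assume that $\Delta$ has a multiple bond.

Let $w$ equal $1$ outside $\Theta$ and a large integer $b$ on $\Theta$. Only finitely many pieces have value less than $e$ at $x$, so $\Gamma=G(w)_{eNb}$ for $b$ large. No simple root occurs in $\Gamma$. By 2.2.1 (b), we are done whenever all toral pieces and critical roots with value at least $e$ at $x$ are covered.

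In the remaining situations we argue by contradiction. Lemma 2.2.1 then provides a cocycle $c:P\to M$ with $c(\Gamma)=M$, and a homomorphism $\chi=\ell\circ c$ on $I_1$ that is non-zero on $\Gamma$. The restriction of $c$ to $P_1$ is a $P$-equivariant homomorphism.

For $q=3$, Lemma 2.3.1 leaves only the types $G_2^{(1)}$, $D_4^{(3)}$ and $A_2^{(2)}$. The last is settled by the inequality $(\delta+\alpha)(x)\le\frac34$. The following six cases exhaust what remains.

**Case 1: $q=3$ with type $G_2^{(1)}$ or $D_4^{(3)}$; or $q=2$, $r\ge3$, with type $B_r^{(1)}$, $D_{r+1}^{(2)}$, $F_4^{(1)}$ or $E_6^{(2)}$.**

The critical roots are long. The long roots form an irreducible simply laced affine system of rank at least two. By the gallery argument, a critical root must belong to its base $\{\psi_i\}$.

We have $1=\sum n_i\psi_i$ with integers $n_i\ge1$. So we are done unless $e=1$ and some critical root $\psi=p\alpha+\gamma$ has $\psi(x)=1$. In that case all the other $\psi_i$ vanish at $x$. Hence $\sigma\psi=\psi$, all long roots take integer values at $x$, and $1-\psi$ is the highest root of the reductive quotient.

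It follows that $\psi$ is the unique piece of least $w$-degree in $\Gamma$, and all the others are covered. So $\chi|_\Gamma$ is a non-zero multiple of the $\psi$-coordinate on the Lie algebra $P_N/P_{N+1}$.

If $\sigma\ne1$, the type is $B_r^{(1)}$, because in type $D_{r+1}^{(2)}$ the two candidates for $\psi$ are exchanged. Then $\psi=2\alpha_r+\alpha_{r-1}$. So in all cases $\alpha$ and $\gamma$ are $\sigma$-fixed.

Put $\varphi=\alpha+\gamma$, so that $U_\varphi^\sigma\subset P_1$. We claim that $\chi(U_\varphi^\sigma)=0$. Choose a long root $\beta$ that vanishes at $x$ and is orthogonal to $\varphi$, as follows.

- If $p=3$, take $\beta=1-\psi$.
- If $p=2$, use a subsystem of gradients of type $B_3$ in which $\varphi$ and $\psi$ have gradients $\varepsilon_1$ and $\varepsilon_1+\varepsilon_2$. Take $\beta$ with gradient $\varepsilon_3-\varepsilon_2$. In type $B_r^{(1)}$ we take $\beta=\alpha_{r-2}+\alpha_{r-1}$.

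Then $\sigma\beta=\beta$, except in the non-split type $B_3^{(1)}$, where $\beta$ and $\sigma\beta$ are orthogonal. The group $(U_\beta U_{\sigma\beta})^\sigma$ commutes with $U_\varphi$. Its image $\bar U$ in $P/P_1$ has order $2$, $3$ or $4$.

Let $\ell'$ be the transform of $\ell$ by the product of the reflections in the distinct roots among $\beta,\sigma\beta$. On the Lie algebra it is a non-zero multiple of the coordinate of $\psi+\beta$, $\psi+2\beta$ or $\psi+\beta+\sigma\beta$, according as $|\bar U|$ is $2$, $3$ or $4$.

For $g_t\in\bar U$, the form $\ell'\circ g_t$ is a polynomial in $t$. Its top term is a non-zero multiple of $t\ell$, $t^2\ell$ or $t^3\ell$ respectively. Summing over $t$ kills the lower terms. Since $c(\Gamma)=M$, we obtain an identity of forms on $M$:
$$\sum_{g\in\bar U}\ell'\circ g=\pm\ell.$$
For $u\in U_\varphi^\sigma$ the vector $c(u)$ is fixed by $\bar U$. Thus $\chi(u)=\pm|\bar U|\,\ell'(c(u))=0$, which proves the claim.

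If $p=3$, the element $\beta^\vee(-1)$ fixes $\ell$ and inverts $U_{2\alpha+\gamma}$ and $U_{3\alpha+2\gamma}$. So $\chi$ vanishes on the $\sigma$-fixed points of these groups too.

Now take the commutator of elements of $U_\alpha^\sigma$ and $U_\gamma^\sigma$ with non-zero leading terms. The homomorphism $\chi$ kills every factor except the one in $U_\psi$, on which it is non-zero. This is a contradiction.

**Case 2: $q=2$, type $G_2^{(1)}$ or $D_4^{(3)}$.**

Here the critical roots are short. Let $\psi$ be short with $\psi(x)\ge1$. Let $\gamma_1,\gamma_2$ be the least positive long roots whose gradients make an angle of $30^\circ$ with that of $\psi$. They are less than $1$ on the fundamental alcove.

Suppose that both roots $\psi-\gamma_i$ are negative. Then both vanish at $x$, and $\psi(x)=1$. Comparing gradients shows that their sum is $1-\psi$. So $\psi>1>\gamma_i$ on the alcove, a contradiction.

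Thus $\psi$ is the sum of a positive long root and a positive short root, and it is not critical.

**Case 3: $q=2$, $r\ge3$, type $A_{2r-1}^{(2)}$ or $C_r^{(1)}$.**

By 2.3.2 (c) we have $I_4\subset\Phi$. In type $A_{2r-1}^{(2)}$ the coefficients $m_\alpha$ are $(2,2,4,\dots,4,2)$. So roots of height at most $3$ are at most $\frac12$ on the closed alcove, and $P_N\subset I_4$.

In type $C_r^{(1)}$ the coefficients are $(1,2,\dots,2,1)$, and $\Gamma\subset I_3$. The only possible critical roots of height $3$ are $\alpha_0+2\alpha_1$ and its mirror image. Up to symmetry, we are therefore done unless $e=1$ and $\Theta$ is $\{\alpha_1\}$ or $\{\alpha_0,\alpha_1\}$. Then $\sigma=1$ and $F=\mathbb Q_2$.

The roots $\alpha_2,\dots,\alpha_r$ define a subgroup $H=Sp_{2r-2}(\mathbb Z_2)$ of $P$. It contains $U_{\alpha_0+2\alpha_1}^\sigma$, so $c(H\cap\Gamma)\ne0$. The image of $H$ is normal in $P/P_1$, so $M$ is a semisimple $H$-module. But $Sp_{2m}$ over $\mathbb Z_2$ has (L) for every $m\ge2$ by [9]. This contradicts 2.2.1 (a).

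**Case 4: $q=2$, $r\ge3$, type $A_{2r}^{(2)}$.**

The roots that are not of minimal length define a subgroup $SU_{2r}$ of type $A_{2r-1}^{(2)}$. Its pro-$2$ Iwahori subgroup lies in $I_1$, and $x$ lies in its closed alcove. By Case 3, $U_\psi^\sigma\subset\Phi$ for each of these roots with $\psi(x)\ge1$.

Let $\psi$ have minimal length, with $\psi(x)\ge1$. By 2.3.1 (a) we can write $\psi=\alpha'+\gamma'$ in a subsystem $B_2$, with $\alpha'$ short. The commutators of $U_{\alpha'}^\sigma$ and $U_{\gamma'}^\sigma$ lie in $U_\psi^\sigma U_{\psi+\alpha'}^\sigma$. The second factor lies in $\Phi$, and the first takes every leading term. By successive approximation, $U_\psi^\sigma\subset\Phi$.

Finally, for odd $m\ge3$, all roots in (4) have value at least $\frac54$ at $x$. So $h(t)\in\Phi$, and the toral pieces of $\Gamma$ are covered.

**Case 5: $q=2$, $e\ge3$, gradients of type $A_1$, $BC_1$, $C_2$ or $BC_2$.**

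Let $\psi-2$ be positive. Assume that $\psi$ has maximal length, or that $\sigma=1$ and its gradient is not multipliable. The $\sigma$-conjugates of its rank one subgroup generate a group whose $F$-points are $SL_2(F')$ for some extension $F'/F$, or $SL_1(D)$ for the quaternion division algebra $D$.

In $SL_2(F')$, taking the commutator with $h(1+\pi)$ multiplies a root coordinate by an element of valuation $2$.

In the second case write $D=F'\oplus F'\Pi$ with $F'/F$ unramified. Choose $h\in F'$ of norm one with $\omega(h-1)=1$. For $u=u_0+u_1\Pi$ we have
$$[h,u]=1+(h^2-1)u_1\Pi u^{-1},\qquad \omega(h^2-1)=2.$$
In both cases the span of the $\sigma$-orbit of $\psi$ is covered. This settles $A_1$ and $C_2$.

For $BC_1$ and $BC_2$ the same argument gives $U_\psi^\sigma\subset\Phi$ for these roots. For a short root with $\psi-2$ positive, (2) gives $[h(1+\pi),U_{\psi-1}]\subset U_\psi U_{2\psi-1}$, and the first factor takes every leading term. Hence again $U_\psi^\sigma\subset\Phi$. Now (4) covers the remaining toral pieces with $m\delta\ge3$.

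**Case 6: $q=4$, $r=1$.**

If $\sigma\ne1$, then $\Phi=I_2$ by 2.3.2. For $SL_2$ we have $I_4\subset\Phi$. If moreover $e=1$, then squares in the simple root groups cover $V_3$, so $\Phi=I_2$. Together with 2.3.3, this leaves two situations:

- $G=SL_2$, $N=1$ and $e=2$;
- the type is $A_2^{(2)}$, $e=1$, and the long simple root vanishes at $x$.

In both, let $\beta$ be the simple root vanishing at $x$. The only piece of $\Gamma$ that may be uncovered is $e-\beta$. So $M$ is a non-trivial simple quotient of the Lie algebra $\Gamma/P_{eN+1}$ of $SL_2(\mathbb F_4)$. Thus both root lines inject into $M$, and $M^{S(\mathfrak f)}=0$.

The latter equality gives $c(h)=0$ for all $h\in T(F)\cap P_1$. Hence $c([h,u])=0$ for all $u\in U_\beta^\sigma$. But $[h,u]$ has a non-zero leading term at the root $e+\beta$ for suitable $h$ and $u$. Take $h=h(1+\pi)$ in the first situation, and the element $h(t)$ from the proof of 2.3.3 in the second. This is a contradiction.

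This proves the first assertion of 1.2.1. The second follows from it and from the reductive result recalled in 1.1. $\square$

**2.5. Proof of 1.2.2.** We first check the two assumptions for $|k|\ge5$. Property (L) follows from 1.2.1.

For the second assumption we work with one simple factor, in the notation of 2.1. By 1.2.3, a homomorphism $P\to\mathbb F_p$ is determined by an $S(\mathfrak f)$-invariant form on $I_1/I_2$. So it suffices to show that no gradient $a$ is trivial on $S(\mathfrak f)$.

If $a$ were trivial, then $a=(q\tau-1)\lambda$ for a non-zero character $\lambda$ of $S$ and an isometry $\tau$. This gives $|a|\ge(q-1)|\lambda|$. On the other hand, $\lambda$ pairs non-trivially with the coroot of some root of maximal length, so $|a|\le2|\lambda|$. These inequalities are incompatible.

We return to the notation of §1. Put $P^{\rm sc}=\mathcal G^{\rm sc}(W(k))$ and $Y=\mathcal G^{\rm sc}(k)$, and let $\Gamma$ be the kernel of $P^{\rm sc}\to Y$.

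**(a)** The commutator morphism lifts to $G^{\rm ad}\times G^{\rm ad}\to G^{\rm sc}$. It carries $W(\bar k)$-points of the parahoric models to $W(\bar k)$-points, since point stabilizers in $G^{\rm sc}$ are parahoric. So it extends to the models [3, 1.7].

The inverse image $K^{\rm sc}$ of $K$ contains the lifted commutators of elements of $K$. Hence its image in $Y$ contains $[Y,Y]$. Thus $P'=K^{\rm sc}\Gamma$ is normal in $P^{\rm sc}$, of index prime to $p$. By 2.2.1 (c), $K^{\rm sc}=P'$.

**(b), (c)** Let $A$ be the abelian group $P/\mathrm{Im}(P^{\rm sc})$. The kernel of $A\to G^{\rm ab}(B(k))$ embeds in $G^{\rm der}(B(k))/\mathrm{Im}\,G^{\rm sc}(B(k))$, so it is finite and killed by $c(G^{\rm der})$.

If $p\nmid c(G^{\rm der})$, then this and (a) show that $[P:K]$ is prime to $p$. Kernels of reduction are pro-$p$ groups, so (c) and the first case of (b) follow.

Suppose now that $G$ is tamely ramified. Let $T$ be the centralizer of a torus $S$ chosen as in 2.1, whose apartment contains the given point. Let $T^{\rm sc},T^{\rm der},\tilde T$ be the corresponding tori of the related groups. They all split over a tame Galois extension $E/B(k)$.

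For a torus $Z$ split by $E$, the maximal pro-$p$ subgroup of $Z(B(k))$ is
$$Z_+=\big(X_*(Z)\otimes(1+\mathfrak m_E)\big)^{\mathrm{Gal}(E/B(k))}.$$
This is an exact functor of the lattice $X_*(Z)$, because $1+\mathfrak m_E$ is cohomologically trivial. In particular $T_+$ maps onto $\tilde T_+$.

Our hypothesis says that $X_*(T^{\rm der})\subset X_*(T^{\rm sc})+pX_*(\tilde T)$. By exactness, $T^{\rm der}_+$ maps into $\mathrm{Im}(T^{\rm sc}_+)\,\tilde T_+^{\,p}$.

The group $P$ is generated by $\mathrm{Im}(P^{\rm sc})$ and the parahoric subgroup of $T$. So the pro-$p$ part of $A$ is the image of $T_+$. By the assumption on $G^{\rm ab}$, it is generated by the image of $T^{\rm der}_+$ and the pro-$p$ part of the image of $K$.

Let $\tilde P$ be the image of $P$ in $\tilde G(B(k))$. We have shown that $K$ generates the pro-$p$ part of $\tilde P/\mathrm{Im}(P^{\rm sc})$ modulo $p$-th powers, and hence generates all of it. With (a), the image of $K$ has index prime to $p$ in $\tilde P$. It has the same reduction as $\tilde P$, so it equals $\tilde P$. $\square$

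**2.5.1. Remark.** Let $\mathcal G$ be reductive and satisfy conditions (i), (iii) and (iv) of [16, 2.4]. By (iii), the left side of (iv) is the dimension of $(\pi_1(\tilde G)/\pi_1(G^{\rm der}))\otimes\mathbb F_p$. By (i) and [15, 3.7], the right side is the dimension of $\pi_1(\tilde G)\otimes\mathbb F_p$. Hence $\pi_1(G^{\rm der})\subset p\,\pi_1(\tilde G)$.

So under the two standing assumptions of 1.2.2, and in particular for $|k|\ge5$, part (b) contains the surjectivity assertion of [16, 2.4.1]. It needs neither the simplicity of $G^{\rm ad}$ nor the additional hypotheses imposed there for $p=2$.

## §3. Applications to abelian varieties

Let $A$ be an abelian variety of dimension $d$ over a number field $E$, with Mumford–Tate group $H_A$ and $p$-adic representation $\rho_{A,p}$. Let $K_p(A)\subset H_A(\mathbb Q_p)$ be the Galois image over the field where the monodromy group becomes connected.

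**3.1. Corollary.** *Let $p\ge5$, and let $\mathcal G$ be any parahoric model of $H_{A,\mathbb Q_p}$. Suppose that the image of $K=K_p(A)\cap\mathcal G(\mathbb Z_p)$ in $\mathcal G^{\rm ad}(\mathbb F_p)$ contains that of $\mathcal G^{\rm sc}(\mathbb F_p)$. Then $K$ contains the image of every pro-$p$ subgroup of $\mathcal G^{\rm sc}(\mathbb Z_p)$, and the Mumford–Tate conjecture holds for $(A,p)$.*

*Proof.* The first assertion follows from 1.2.2 (a). So the $p$-adic monodromy group contains $H^{\rm der}_{A,\mathbb Q_p}$. It always contains the connected centre of $H_{A,\mathbb Q_p}$, by [17] (see also [16, 3.6 (c)]). $\square$

Now let $\lambda$ be a polarization of $A$ whose kernel has $p$-primary part $(\mathbb Z/p)^{2b}$, with $0<b<d$. Put $a=d-b$. This part of the kernel, and the quotient of $A[p]$ by it, are symplectic spaces of dimensions $2b$ and $2a$. Let $P$ and $P^{\rm sc}$ be the groups of similitudes and of isometries of $(T_p(A),\lambda)$.

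**3.2. Theorem.** *Assume that $(p,d)\neq(2,2)$, and put $\bar L=Sp_{2a}(\mathbb F_p)\times Sp_{2b}(\mathbb F_p)$.*

**(a)** *The absolute Galois group of $E(\mu_{p^\infty})$ maps onto $P^{\rm sc}$ if and only if it induces $\bar L$ on the two symplectic spaces and does not act semisimply on $A[p]$.*

**(b)** *Suppose that $\bar L$ is perfect and that $E$ is linearly disjoint from $\mathbb Q(\mu_{p^\infty})$. Then $\mathrm{Im}(\rho_{A,p})=P$ if and only if the group induced on the two spaces contains $\bar L$ and $A[p]$ is not semisimple.*

*Proof.* The group $P^{\rm sc}$ is a parahoric subgroup of $Sp_{2d}(\mathbb Q_p)$ with $N=2$. Its image in $GL(A[p])$ is
$$Y=P^{\rm sc}/P_2=(\mathbb F_p^{2a}\otimes\mathbb F_p^{2b})\rtimes\bar L.$$
The tensor product is a simple $\bar L$-module, and its $H^1$ vanishes by the Künneth formula. So a subgroup of $Y$ that maps onto $\bar L$ is either $Y$ or a conjugate of $\bar L$. It acts semisimply only in the second case. Thus (a) follows from 1.2.1.

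In (b) the conditions are clearly necessary. Suppose they hold. The kernel of the similitude character on the mod $p$ image has index prime to $p$, so it does not act semisimply either. By the preceding paragraph it equals $Y$.

As $Y$ is perfect, the closed commutator subgroup of $\mathrm{Im}(\rho_{A,p})$ maps onto $Y$. By 1.2.1 it equals $P^{\rm sc}$. Finally, the similitude character is the cyclotomic character, which maps onto $\mathbb Z_p^\times$. $\square$

## §4. Examples

**4.1. A small factor of rank one.** Let $D$ be the quaternion division algebra over $\mathbb Q_2$, and let $P=SL_1(D)$. Here $N=2$, and $P/P_2$ embeds in $(O_D/2O_D)^\times$, which has order $12$. The group of the $24$ Hurwitz units maps onto it. So (L) fails.

**4.2. A small factor of rank two.** Let $P$ be the isometry group of 3.2 with $p=2$ and $a=b=1$. Then $P/P_1=S_3\times S_3$ and $P_2/P_3=\mathfrak{sl}_2(\mathbb F_2)^2$. Let $R\subset P_2$ be the inverse image of the pairs of scalars.

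An element of $P_1$ has block form $\begin{pmatrix}A&2B\\ C&D\end{pmatrix}$. Modulo $2$, the blocks $A$ and $D$ are the identity and $B$ is the adjugate of $C$. So its square lies in $R$, and $P_1/R$ is elementary abelian.

Let $Z\cong C_3\times C_3$ be a Sylow $3$-subgroup of $P/R$. The $Z$-modules $P_2/R$ and $P_1/P_2$ have no fixed vectors and no common constituent. Thus $P_1/R=(P_2/R)\oplus M'$ as $P$-modules, and the normalizer of $Z$ is a complement to $P_1/R$.

The product of $M'$ with this normalizer has index $16$ and maps onto $P/P_2$. So (L) fails.

**4.3. A smooth model that is not parahoric.** Let $n\ge2$, and let $W_2(R)$ denote the Witt vectors of length two of a $\mathbb Z_p$-algebra $R$. The functor $R\mapsto SL_n(W_2(R))$ is a smooth affine group scheme with connected fibres, and its generic fibre is $SL_n\times SL_n$.

Its group of $\mathbb Z_p$-points consists of the pairs in $SL_n(\mathbb Z_p)^2$ that are congruent mod $p$. Its group of $\mathbb F_p$-points is $SL_n(\mathbb Z/p^2)$. The diagonal subgroup has infinite index and maps onto the latter group. So (L) fails for every $p$.

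**4.4. Remarks.** **(a)** We have not determined which of the finitely many small factors have (L).

**(b)** We use the reductive classification [16, 2.2.5] only for $|k|\ge3$. Over $\mathbb Z_2$ its list of exceptions needs additions (cf. [18]). For instance, the rotation subgroup of the Weyl group of $E_7$ lifts to a finite subgroup of $Spin_7(\mathbb Z_2)$ that maps onto $Spin_7(\mathbb F_2)$.
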